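\documentclass[12pt]{amsart}
\usepackage{amssymb,mathpazo,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\title{Rigidity of an exceptional flag manifold without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotschick and Thung proved that the topological manifold underlying the twistor space of $G_2/SO(4)$ has only one
K\"ahlerian complex structure. We give a direct proof which needs neither their case analysis of Chern numbers nor
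Mukai's classification of Fano manifolds of coindex three. The lines on any such K\"ahler manifold provide two vector
fields satisfying the Serre relations of $G_2$ to leading order. This makes the manifold degenerate to the twistor
space, which has no non-trivial small deformations.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper is about the five-dimensional Fano manifold $Z$ in the double fibration
\begin{equation}\label{eq:double}
Q \longleftarrow G_2/T^2 \lra Z=G_2/U(2)_+ \ .
\end{equation}
Here $Z$ is the twistor space of $G_2/SO(4)$. As a complex manifold it is the closed orbit of the complex group $G_2$
in its projectivized adjoint representation, see~\cite{Wolf}. The quadric $Q$ parametrizes the lines on $Z$, and
$G_2/T^2$ is the universal line.

\subsection{Rigidity of the K\"ahlerian structure}

Projective spaces are determined among K\"ahler manifolds by their topology, by work of Hirzebruch--Kodaira~\cite{HK}
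and Yau~\cite{Yau}, and so are odd-dimensional quadrics, by work of Brieskorn~\cite{Brieskorn}. The corresponding
result for $Z$ is due to Kotschick and Thung~\cite[Theorem~1]{KT}.

\begin{thm}\label{main}
Let $X$ be a complex manifold which admits a K\"ahler metric. If $X$ is homeomorphic to $Z$, then $X$ and $Z$ are
biholomorphic.
\end{thm}

The proof in~\cite{KT} has two parts. The first reduces $c_1(X)$ to eight candidates and eliminates seven of them by
calculations with Chern numbers. The second identifies $X$ by quoting Mukai's classification of Fano manifolds of
coindex three~\cite{Mukai}, together with a theorem of Mella~\cite{Mella}. Almost all the depth lies in this second
part.

\subsection{A proof without classification}

We replace the first part by a single equation, following~\cite{HK}. In place of the second part we reconstruct a
small piece of~\eqref{eq:double} from the lines on $X$. The two fibrations give vector fields $e$ and $f$. If $L$ is
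the ample generator of the Picard group, then sections of $L^k$ become functions $\phi$ with
$$
f\phi=0 \ , \qquad e^{k+1}\phi=0 \ .
$$
Moreover, $(\ad e)^2f$ and $(\ad f)^4e$ vanish modulo shorter brackets. These four relations are the standard
presentation of the $G_2$-module dual to $H^0(Z,L^k)$. Passing to leading terms therefore turns the homogeneous
coordinate ring of $X$ into that of $Z$, and the theorem follows because $H^1(Z,TZ)=0$.

We use no result of~\cite{KT}, and no theorem classifying or characterizing particular varieties. The general facts
we need about rational curves and representations are stated where they are used.

\subsection{Outline}

Section~\ref{s:hilbert} determines the first Chern class and the Hilbert polynomial of $X$. The vector fields are
constructed in Section~\ref{s:lines}, and Theorem~\ref{main} is proved in Section~\ref{s:degeneration}.
Section~\ref{s:comparison} compares the argument with earlier work and records the sources of its ingredients.

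\section{The Hilbert polynomial}\label{s:hilbert}

The highest root $\omega$ of $G_2$ is the fundamental weight belonging to the long simple root. Let $V_k$ be the
irreducible representation of highest weight $k\omega$. The manifold $Z\subset\PP(V_1)$ has one Bruhat cell in each
complex dimension $0,\ldots,5$, and its hyperplane class $L$ generates $H^2(Z;\Z)$. By the Borel--Weil theorem its
homogeneous coordinate ring is $\bigoplus_k V_k^*$, and Weyl's dimension formula reads
\begin{equation}\label{eq:weyl}
\dim V_k=\frac{1}{120}(k+1)(k+2)(2k+3)(3k+4)(3k+5) \ .
\end{equation}

From now on $X$ is a K\"ahler manifold homeomorphic to $Z$. Its Betti numbers are at most $1$, so Hodge symmetry gives
$H^q(X,\OO)=0$ for $q>0$. Hence $\chi(X,\OO)=1$ and $\operatorname{Pic}(X)=H^2(X;\Z)\cong\Z$. By Kodaira's embedding
theorem one of the two generators is ample. We call it $L$ as well, and set $R_k=H^0(X,L^k)$. Degrees of subvarieties
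are taken with respect to $L$.

\begin{prop}\label{hilbert}
We have $c_1(X)=3L$, $3p_1(X)=L^2$, $\langle L^5,[X]\rangle=18$, and $\dim R_k=\dim V_k$ for all $k\geq 0$.
\end{prop}

\begin{proof}
Consider the odd polynomial
$$
A_X(s)=\langle \exp(sL/2)\hat A(X),[X]\rangle
=\frac{\langle L^5,[X]\rangle}{3840}\,s^5-\frac{\langle p_1L^3,[X]\rangle}{1152}\,s^3+\ldots
$$
If $c_1(X)=dL$, the Hirzebruch--Riemann--Roch theorem says that $\chi(X,L^k)=A_X(2k+d)$. For $Z$ itself $d=3$,
because the zeros of~\eqref{eq:weyl} are symmetric about $-3/2$, and so
$$
A_Z(s)=\frac{1}{1920}\,s(s^2-1)(9s^2-1) \ .
$$
A homeomorphism $X\lra Z$ preserves the rational Pontryagin classes by Novikov's theorem~\cite{Novikov}. It preserves
$L$ and the fundamental class up to one common sign, since $L^5$ is positive on both manifolds. Thus $A_X=A_Z$, and
$$
A_Z(d)=\chi(X,\OO)=1 \ .
$$
Now $A_Z$ is non-positive at all integers $\leq 1$, is strictly increasing on $[1,\infty)$, and has $A_Z(3)=1$.
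Therefore $d=3$. Kodaira vanishing gives $\dim R_k=A_Z(2k+3)=\dim V_k$. Finally, the coefficients of $A_X$ show that
$L^5$ and $p_1L^3$ evaluate to $18$ and $6$. As $H^4(X;\Z)\cong\Z$, it follows that $3p_1(X)=L^2$.
\end{proof}

In particular $L^2$ is divisible by $3$. Since, moreover, the class of any divisor is a multiple of $L$, every
irreducible subvariety $Y\subset X$ satisfies
\begin{equation}\label{eq:degrees}
\deg Y\geq 3,\ 3,\ 18,\ 18 \qquad\text{if}\qquad \dim Y=2,\ 3,\ 4,\ 5, \quad\text{respectively.}
\end{equation}

\section{The family of lines}\label{s:lines}

We recall three general facts about a Fano manifold $X$ of dimension $n$ with an ample class $L$.
\begin{enumerate}
\item[(a)] Through every point there is a rational curve $C$ with $0<c_1(X)\cdot C\leq n+1$. This is Mori's theorem,
see~\cite[V.1.6]{Kollar}.
\item[(b)] Let $a$ be the smallest degree of a rational curve through a general point, and let $H$ be a component of
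the normalized space of rational curves $C$ of degree $a$ through that point. Then $H$ is a projective manifold of
dimension $p=c_1(X)\cdot C-2$. On the normalization of a general member, $TX$ splits as
$\OO(2)\oplus\OO(1)^{p}\oplus\OO^{n-1-p}$. See~\cite[II.3 and IV.2.9]{Kollar} or~\cite[Section~2]{AC}.
\item[(c)] Let $\pi$ and $\ev$ be the maps from the universal curve to $H$ and to $X$. There is an ample class
$\psi\in H^2(H;\Z)$ such that
$$
\pi_*\ev^*L^2=a^2\psi \ , \qquad c_1(H)=\pi_*\ev^*ch_2(X)+\frac{p}{2}\,\psi \ .
$$
The second formula is an instance of Grothendieck--Riemann--Roch, see~\cite[Proposition~4.2]{Druel}. We quote both
from~\cite[Proposition~1.1 and Section~2]{AC}.
\end{enumerate}
We return to our fivefold $X$. By a \emph{line} we mean a map $\C P^1\lra X$ on which $L$ has degree one.

\begin{lem}\label{line}
There is an immersed line in $X$ with normal bundle $N=\OO(1)\oplus\OO^3$.
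\end{lem}

\begin{proof}
By (a) we have $a\leq 2$. Suppose $a=2$. Then $H$ is a fourfold, and since $ch_2(X)=\frac12p_1(X)=\frac16L^2$, we get
$c_1(H)=\frac83\psi$ from (c). So $H$ is Fano, and the integer $c_1(H)\cdot C$ is divisible by $8$ for every curve
$C\subset H$. This contradicts (a) for $H$. Hence $a=p=1$, and the splitting in (b) gives the claim.
\end{proof}

As $H^1(N)=0$, this line has unobstructed deformations. They form a family
$$
\mu\colon B\times\C P^1\lra X
$$
of immersed lines over a ball $B\subset\C^5$, with normal bundles $N_b\cong N$ and with $T_bB=H^0(N_b)$. The map $\mu$
is a submersion because $N$ is generated by its sections.

Fix a non-zero $\sigma_0\in R_1$. After replacing $B$ by a smaller ball inside it, $\sigma_0$ vanishes identically on
none of the lines. It then has a single simple zero on each of them, and we choose the coordinate $t$ on the lines so
that this zero is at $t=\infty$. Let $U=B\times\C$, and let $e=\partial/\partial t$.

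The sections of $\OO(1)\subset N_b$ form a plane in $T_bB$. We choose vector fields $\xi$, $\eta$ on $B$ spanning
these planes in such a way that the section $\xi+t\eta$ vanishes at the point $t$. Then $d\mu(\xi+t\eta)$ is tangent
to the line, and so the kernel of $d\mu$ on $U$ is spanned by a vector field
$$
f=\xi+t\eta+c\,e \ ,
$$
with $c$ a holomorphic function. We have $[e,f]=\eta+(\partial_tc)\,e$. Thus $e$, $f$ and $[e,f]$ are everywhere
linearly independent, and
\begin{equation}\label{eq:serre}
[e,[e,f]]=(\partial_t^2c)\,e \ .
\end{equation}

We identify $\sigma\in R_k$ with the holomorphic function $\phi=\mu^*(\sigma/\sigma_0^k)$ on $U$. This respects
products, and $\sigma$ is determined by the germ of $\phi$ at any point. The function $\phi$ is constant on the fibers
of $\mu$, and is a polynomial of degree at most $k$ in $t$. In other words,
\begin{equation}\label{eq:pde}
f\phi=0 \ , \qquad e^{k+1}\phi=0 \qquad\text{for all }\phi\in R_k \ .
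\end{equation}

To count solutions of~\eqref{eq:pde} we use a variant of an argument of Feigin and Stoyanovsky~\cite{FS}.

\begin{lem}\label{count}
Let $r\in\{2,3,4,5\}$, and let $v(z)=\sum_{j\geq0}v_jz^j$ be a power series with coefficients in $\C^r$ such that
$v_0,\ldots,v_{r-1}$ is a basis. Let $I_k\subset\Sym\C^r$ be the ideal generated by the coefficients of $v(z)^{k+1}$.
Then
$$
\dim\big(\Sym\C^r/I_k\big)\leq d_r\frac{k^r}{r!}+O(k^{r-1}) \ , \qquad\text{where }(d_2,d_3,d_4,d_5)=(1,2,5,16) \ .
$$
\end{lem}

\begin{proof}
Of two monomials $v_0^{a_0}\cdots v_{r-1}^{a_{r-1}}$ of the same degree, call one \emph{lower} than the other if it
has smaller weight $\sum ja_j$, or has the same weight and larger $\sum j^2a_j$. This partial order is compatible with
multiplication.

Let $M$ be a monomial of degree $k+1$ in two adjacent basis vectors $v_i$, $v_{i+1}$, and let $n$ be its weight. The
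coefficient of $z^n$ in $v(z)^{k+1}$ is a positive multiple of $M$ plus a combination of lower monomials. Indeed, a
term involving some $v_j$ with $j\geq r$ expands into monomials of weight less than $n$. The remaining terms have
weight $n$, and among them $\sum(j-i)(j-i-1)a_j$ is zero for $M$ and positive for all others.

Modulo $I_k$, any monomial divisible by such an $M$ is therefore a combination of lower ones. So the quotient is
spanned by the monomials with $a_i+a_{i+1}\leq k$ for all $i$. Up to $O(k^{r-1})$, their number is $k^r$ times the
volume of the polytope $\{a_i\geq0,\ a_i+a_{i+1}\leq1\}\subset\mathbb{R}^r$. Integrating last over a middle
coordinate $x$, we obtain these volumes as the integrals over $[0,1]$ of
$$
1-x \ , \qquad (1-x)^2 \ , \qquad \tfrac12(1-x)(1-x^2) \ , \qquad \tfrac14(1-x^2)^2 \ .
$$
They are $1/2!$, $2/3!$, $5/4!$ and $16/5!$.
\end{proof}

Each $d_r$ is smaller than the corresponding number in~\eqref{eq:degrees}. This is what singles out $G_2$.

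\begin{prop}\label{frame}
Set $e_i=(\ad f)^ie$. There is a point $u\in U$ near which
\begin{enumerate}
\item the vector fields $f,e_0,e_1,e_2,e_3,[e,e_3]$ form a frame of $TU$, and
\item $e_4$ is a linear combination of $f,e_0,e_1,e_2,e_3$ with holomorphic coefficients.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r$ be the largest integer such that $f,e_0,\ldots,e_{r-1}$ are linearly independent somewhere, so that
$2\leq r\leq5$. On the open set where they are independent, they span a subbundle $D$ which contains $e_r$. Hence
$[f,D]\subset D$.

We claim that $D$ is not integrable. Otherwise, let $W$ be a small connected piece of a leaf, with coordinates
$(y,z)\in\C^r\times\C$ near the origin in which $f=\partial/\partial z$. Write
$e=v(y,z)+\gamma(y,z)\,\partial/\partial z$, where $v$ involves only the $y$-directions. Then
$e_i\equiv\partial_z^iv$ modulo $f$, so $v(z)=v(0,z)$ satisfies the hypothesis of Lemma~\ref{count}.

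By~\eqref{eq:pde}, the restriction of $\phi\in R_k$ to $W$ depends only on $y$. If it is not zero, let $\phi_m$ be the
lowest non-zero homogeneous term of its Taylor series, of degree $m$. The operator $e-v(z)$ does not decrease the order
of vanishing along $y=0$. Hence the part of $e^{k+1}\phi=0$ of degree $m-k-1$ in $y$ reads $v(z)^{k+1}\phi_m=0$.
Thus $\phi_m$ is annihilated by $I_k$, acting by differential operators with constant coefficients. The polynomials
with this property form the dual space of $\Sym\C^r/I_k$. A finite-dimensional space of power series has the same
dimension as the span of its lowest terms, and so
$$
\dim R_k|_W\leq d_r\frac{k^r}{r!}+O(k^{r-1}) \ .
$$
Let $Y\subset X$ be the Zariski closure of $\mu(W)$. It is irreducible, of dimension at least $r$, and
$R_k|_W\cong H^0(Y,L^k)$ for large $k$. Therefore $\dim Y=r$ and $\deg Y\leq d_r$. This
contradicts~\eqref{eq:degrees} and proves the claim.

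It follows that $r\neq5$. It also follows that $[e,D]\not\subset D$, for otherwise, by the Jacobi identity, all the
$e_i$ would preserve $D$, making it integrable. However, $[e,f]=-e_1$, and $[e,e_1]=he_0$ for some function $h$
by~\eqref{eq:serre}. Consequently
$$
[e,e_2]=[f,[e,e_1]]=(fh)e_0+he_1 \ .
$$
All these brackets lie in $D$. So $r=4$, and $[e,e_3]$ lies outside $D$ at some point $u$.
\end{proof}

\section{The degeneration}\label{s:degeneration}

Let $\TT$ be the free associative $\C$-algebra on two letters $E$ and $F$, graded by the length of words. It acts on
$V_k$, with $E$ and $F$ acting as root vectors for the negatives of the long and the short simple root, respectively.
Fix highest weight vectors $x_k\in V_k$. By Serre's theorem and the presentation of finite-dimensional irreducible
modules~\cite[\S18 and \S21.4]{Humphreys}, the map $w\mapsto wx_k$ identifies $V_k$ with $\TT/J_k$, where $J_k$ is the
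homogeneous left ideal
$$
J_k=\TT F+\TT E^{k+1}+\TT\rho_3\TT+\TT\rho_5\TT \ , \qquad \rho_3=(\ad E)^2F \ , \quad \rho_5=(\ad F)^4E \ .
$$
So $V_k^*$ is the space of linear forms on $\TT$ which vanish on $J_k$. The multiplication in the coordinate ring
$\bigoplus_kV_k^*$ of $Z$ is dual to the equivariant maps $V_{k+l}\lra V_k\otimes V_l$ sending $x_{k+l}$ to
$x_k\otimes x_l$. Explicitly,
\begin{equation}\label{eq:shuffle}
(\lambda\lambda')(w)=\sum\lambda(w_1)\,\lambda'(w_2) \ ,
\end{equation}
where the sum is over all ways of distributing the letters of the word $w$, in their given order, between two words
$w_1$ and $w_2$.

The algebra $\TT$ also acts on the ring $\OO_u$ of germs at the point $u$ of Proposition~\ref{frame}, with $E$ and $F$
acting as $e$ and $f$. The Leibniz rule has the same shape as~\eqref{eq:shuffle}:
\begin{equation}\label{eq:leibniz}
w(\phi\phi')=\sum(w_1\phi)(w_2\phi') \ .
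\end{equation}
For $m\in\Z$ define
$$
\FF^m=\{\phi\in\OO_u \mid (w\phi)(u)=0\text{ for all words $w$ of length less than }m\} \ .
$$
Thus $\FF^m=\OO_u$ for $m\leq0$, and $\FF^1$ is the maximal ideal. Both $e$ and $f$ map $\FF^m$ to $\FF^{m-1}$.
By~\eqref{eq:leibniz} we have $\FF^m\FF^n\subset\FF^{m+n}$, and in particular each $\FF^m$ is an ideal. If a germ lies
in every $\FF^m$, then all its iterated derivatives along the frame of Proposition~\ref{frame}\,(1) vanish at $u$, so
it is zero. We obtain a multiplicative filtration of the ring $R=\bigoplus_kR_k$ by the subspaces
$R_k^m=R_k\cap\FF^m$, and it is finite on each $R_k$.

\begin{prop}\label{graded}
The ring $\gr R=\bigoplus_{k,m}R_k^m/R_k^{m+1}$, graded by $k$, is isomorphic to the homogeneous coordinate ring of
$Z$.
\end{prop}

\begin{proof}
Given $\phi\in R_k^m$, define a linear form $\lambda_\phi$ on $\TT$ by $\lambda_\phi(w)=(w\phi)(u)$ for words of
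length $m$, and by zero on all other words. It vanishes identically if and only if $\phi\in R_k^{m+1}$.

By~\eqref{eq:pde}, the form $\lambda_\phi$ vanishes on $\TT F+\TT E^{k+1}$. By~\eqref{eq:serre} and
Proposition~\ref{frame}\,(2), the element $\rho_l$, which has length $l$, maps each $\FF^j$ to $\FF^{j-l+1}$, for
$l=3,5$. So if $w\rho_lw'$ has length $m$, then $w\rho_lw'\phi$ lies in $\FF^1$ and vanishes at $u$. This shows that
$\lambda_\phi\in V_k^*$.

We thus have injective linear maps $\gr R_k\lra V_k^*$. They are bijective, because the dimensions agree by
Proposition~\ref{hilbert}. Finally, let $\phi\in R_k^m$ and $\phi'\in R_l^n$, and let $w$ have length $m+n$. A term
of~\eqref{eq:leibniz} can be non-zero at $u$ only if $w_1$ has length $m$ and $w_2$ has length $n$. Comparison
with~\eqref{eq:shuffle} gives $\lambda_{\phi\phi'}=\lambda_\phi\lambda_{\phi'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
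Form the Rees algebra
$$
\RR=\bigoplus_{k\geq0}\RR_k \ , \qquad \RR_k=\bigoplus_{m\in\Z}R_k^m\,\tau^{-m}\subset R_k[\tau,\tau^{-1}] \ .
$$
Each $\RR_k$ is a graded free $\C[\tau]$-module of finite rank. We have $\RR/\tau\RR=\gr R$, and
$\RR/(\tau-\tau_0)\RR\cong R$ for $\tau_0\neq0$. By Proposition~\ref{graded} the ring $\gr R$ is generated in degree
$k=1$. By the graded Nakayama lemma, so is the $\C[\tau]$-algebra $\RR$.

Hence $\Proj\RR\lra\C$ is a flat projective family whose fiber over $0$ is $Z$, and whose other fibers are all
isomorphic to $\Proj R=X$. As the fibers are smooth, it is a proper holomorphic submersion. Bott~\cite[Theorem~VII]{Bott}
proved that $H^1(Z,TZ)=0$, as for every flag manifold. By the theorem of Fr\"olicher and Nijenhuis~\cite{FN}, this
vanishing implies that all fibers sufficiently close to the central one are biholomorphic to it. Therefore $X$ is
biholomorphic to $Z$.
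\end{proof}

\section{Comparison with other arguments}\label{s:comparison}

\subsection{}
To find $c_1(X)$, Kotschick and Thung~\cite{KT} use the integral cohomology ring and both Pontryagin classes of $Z$,
the Libgober--Wood formula for $c_1c_4$ and the Kobayashi--Ochiai theorem, and then go through the remaining cases.
Proposition~\ref{hilbert} needs only the cohomology groups of $Z$ and Weyl's formula. Its method is that of Hirzebruch
and Kodaira~\cite{HK}, and we claim no novelty for it. The equality $c_1(X)=3L$ can also be deduced from results which
Oguiso and Peternell obtained by the same method, see~\cite[Theorem~1.5 and Proposition~6.1]{OP}.

\subsection{}
If one accepts Mukai's classification, as in~\cite{KT}, then the proof of Theorem~\ref{main} ends with
Proposition~\ref{hilbert}. Sections~\ref{s:lines} and~\ref{s:degeneration} should therefore be compared with the proof
of that classification in genus ten. There one cuts $X$ down to a K3 surface, constructs a special stable bundle on the
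surface, extends this bundle to $X$, and studies the resulting map to a Grassmannian. This was announced
in~\cite{Mukai}. A full account, and a discussion of what was missing from the earlier literature, is given by Bayer,
Kuznetsov and Macr\`i in~\cite{BKM} and its companion paper. None of these steps occurs above, and we never need to
know that $|L|$ has a smooth member. We do use $b_4(X)=1$, which is given in Theorem~\ref{main} but is not among
Mukai's hypotheses.

\subsection{}
The study of brackets of the two fiber directions on a universal family of rational curves belongs to the theory of
Hwang and Mok, see~\cite{HM}. For the normal bundle $\OO(1)\oplus\OO^3$ it was developed by Hwang and Li~\cite{HL}.
Relation~\eqref{eq:serre} and the last paragraph of the proof of Proposition~\ref{frame} are versions of computations
in~\cite[Section~3]{HL}, and in their terminology that Proposition says that the lines are of Cartan type. What we add
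is the degree estimate excluding all other possibilities. The monomials with $a_i+a_{i+1}\leq k$ on which it rests
are those of~\cite{FS}, where they arise from representations of affine $\mathfrak{sl}_2$.

\subsection{}
The filtration $\FF^m$ is the usual one attached to a bracket-generating distribution and its nilpotent approximation,
cf.~\cite{Tanaka}. For the ordinary order of vanishing, passing to leading terms gives the fundamental forms of
projective differential geometry, whose model varieties were studied by Fu and Hwang~\cite{FH}. Mok~\cite{Mok}
recognizes $Z$ from the tangent directions of its minimal rational curves with no assumption on the Hilbert
polynomial, by proving that the associated geometric structure is flat and then extending a local equivalence to a
global one. In our situation the topology supplies the equality $\dim R_k=\dim V_k$, which takes the place of both
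these steps.

\end{document}
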